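\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\let\epsilon=\varepsilon
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CIc}{C^\infty_{\rm c}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\indic}{{\mathbf 1}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\title{Lower resolvent bounds from arbitrary resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every resonance close to the real axis gives a lower bound, with optimal constant, on the
resolvent with one cutoff outside the interaction region. No assumption on multiplicity,
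on other resonances or on the type of trapping is needed. We also prove a converse, and a sharp
square root relation between the one sided and two sided cutoff norms.
\end{abstract}

\maketitle

\addtocounter{section}{1}
\addcontentsline{toc}{section}{1. Introduction}

The purpose of this note is to determine how large a resonance forces the scattering
resolvent to be on the real axis, when one of the two cutoffs is placed outside the
interaction region.

The simplest case is $P=-h^2\Delta+V$ on $\RR^n$, with $V\in\CIc(B(0,R_0);\RR)$.
Fix $R_0\le a<b$ and a compact interval $I\subset(0,\infty)$, and put
\begin{equation}\label{e:cut}
\chi=\indic_{B(0,R_0)},\qquad \psi=\indic_{\{a<|x|<b\}},\qquad R(E)=(P-E-i0)^{-1}.
\end{equation}
\emph{Resonances} are the poles of the meromorphic continuation of the resolvent.
Datchev, Dyatlov and Zworski \cite[Theorem 2]{DDZ} proved that a resonance $z_0$ gives
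\begin{equation}\label{e:ddz}
\|\chi R(\Re z_0)\chi\|\ge\frac1{C|\Im z_0|},\qquad
\|\psi R(\Re z_0)\chi\|\ge\frac1{C\sqrt{h|\Im z_0|}}
\end{equation}
under four conditions: a barrier separates the trapped set from the rest of the energy
surface, $z_0$ is simple, it is at distance at least $h^N$ from all other resonances,
and $\Im z_0=\mathcal O(h^\infty)$.

Theorem \ref{t:1} in \S\ref{s:gen} removes all four. For every $\epsilon>0$ and small $h$,
\emph{every} resonance $z$ and \emph{every} $E\in I$ satisfy
\begin{equation}\label{e:i1}
\|\psi R(E)\chi\|^2\ge\frac{b-a}{h\sqrt E}
\Big((1-\epsilon)\frac{|\Im z|}{|E-z|^2}-\frac{C_\epsilon}h\Big).
\end{equation}
The leading constant is optimal, and the remainder has the nontrapping size. If $R_0$ is large, the
remainder can be dropped at the cost of a constant factor, so \eqref{e:ddz} holds for all resonances with
$\Re z_0\in I$. For $m$ resonances, however they overlap, the sum of their Lorentzians
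bounds the sum of the first $m$ squared singular values in the same way.

Theorem \ref{t:2} in \S\ref{s:con} is a converse. Together with Theorem \ref{t:4} in
\S\ref{s:ex} it gives, for $a$ large,
\begin{equation}\label{e:i2}
\log\big(1+\|\psi R(E)\chi\|^2\big)=
\log\Big(1+\sup_{z}\frac{|\Im z|}{|E-z|^2}\Big)+\mathcal O\Big(\log\frac1h\Big),
\end{equation}
where $z$ runs over the resonances. Theorem \ref{t:3} in \S\ref{s:sq} does not involve resonances:
if $M=\|\chi R(E)\chi\|\ge C_\epsilon/h$, then
\begin{equation}\label{e:i3}
\|\psi R(E')\chi\|^2\ge\Big(\frac\pi4-\epsilon\Big)\frac{b-a}{h\sqrt E}\,M
\quad\text{for some }E'\text{ with }|E'-E|\le\frac{1+\epsilon}M.
\end{equation}
Theorems \ref{t:1}--\ref{t:3} hold for long range black box operators, as in \cite{DDZ}, and in that class
$\pi/4$ is optimal.

The upper bounds $\|\chi R\chi\|\le e^{C/h}$ and, for $a$ large, $\|\psi R\psi\|\le C/h$ are due to
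Burq \cite{B98,B02} and Cardoso--Vodev \cite{CV}. Datchev--Jin \cite{DJ} showed that the second can fail
well outside the support of $V$. Datchev \cite{D} asked how much improvement survives with only one
exterior cutoff. For polynomially bounded resolvents, Datchev--Vasy \cite{DV} had proved an upper bound of the form
$\|\psi R\chi\|^2\le CM/h$. By \eqref{e:i3}, this square root is sharp for
every kind of trapping, once the energy is allowed to move slightly.

The first bound in \eqref{e:ddz} is close to known estimates on resonance free regions and on
the complex scaled resolvent, see Vodev \cite{V} and \cite[Appendix D]{BFRZ}. The second
depends on the \emph{imaginary part} of $\chi R\chi$, which can be exponentially smaller than $\chi R\chi$.
Lorentzian behaviour of the spectral density behind a barrier goes back to
G\'erard--Martinez \cite{GM}; see also Nakamura--Stefanov--Zworski \cite{NSZ}.
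Without a barrier, Petkov--Zworski \cite{PZ} and Bruneau--Petkov \cite{BP} proved Breit--Wigner formulas for
the spectral shift function. These concern a trace, while \eqref{e:i1} concerns a norm. Our guide was the Lax--Phillips theory
\cite{LP} of compactly supported perturbations in odd dimensions, where each resonance
contributes a Blaschke--Potapov factor to the scattering matrix, and so a positive term to the time delay operator.

The main step is Proposition \ref{p:key}. After a similarity close to the identity,
the imaginary part of the complex scaled resolvent is essentially the cutoff spectral density, up to
$\mathcal O(1/h)$. Resonances can then be read off a triangular matrix.
We begin in \S\ref{s:1d} with dimension one, where integration by parts is enough.

\section{A one dimensional example}\label{s:1d}

On the line, \eqref{e:i1} has an exact version.

\begin{prop}
Let $V\in L^\infty(\RR;\RR)$ be supported in $(-R_0,R_0)$, let $h,E>0$, and let $z$ be a resonance with $\Re\sqrt z>0$. Then
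\[
\|\psi R(E)\chi\|^2\ge\frac{b-a}{h\sqrt E}\cdot
\frac{\big(|\sqrt z+\sqrt E|-|\sqrt z-\sqrt E|\big)^2}{4\sqrt E\,\Re\sqrt z}\cdot\frac{|\Im z|}{|E-z|^2}.
\]
\end{prop}

The middle factor is $1+\mathcal O(|z-E|)$ as $z\to E$.

\begin{proof}
Write $|u|_\partial^2=|u(R_0)|^2+|u(-R_0)|^2$, and let $\partial_\nu$ be the outward derivative at $\pm R_0$.
A resonant state solves $(P-z)u=0$ with $h\partial_\nu u=i\sqrt z\,u$. If $\|\chi u\|=1$,
integration by parts gives $|\Im z|=h\Re\sqrt z\,|u|^2_\partial$.

Put $w=R(E)\chi u$, so that $h\partial_\nu w=i\sqrt E\,w$ and $\|\psi w\|^2=(b-a)|w|_\partial^2$.
The function $y=u-(z-E)w$ solves $(P-E)y=0$ on $(-R_0,R_0)$. Its net flux is zero, that is,
$|h\partial_\nu y+i\sqrt E y|_\partial=|h\partial_\nu y-i\sqrt E y|_\partial$. This reads
\[
\big|(\sqrt z+\sqrt E)u-2\sqrt E(z-E)w\big|_\partial=|\sqrt z-\sqrt E|\,|u|_\partial,
\]
and the triangle inequality gives the required lower bound on $|w|_\partial$.
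\end{proof}

A second computation will show that Theorems \ref{t:2} and \ref{t:3} are sharp.
Take $V=0$, $\ell=1/h$ and $\chi=\indic_{(-\ell,\ell)}$. This fits the framework of
\S\ref{s:gen}, with $L^2(-\ell+1,\ell-1)$ as the black box and the two remaining half lines translated to $\{|x|\ge1\}$.
The kernel of $R(E)$ is $i(2h\sqrt E)^{-1}e^{i\sqrt E|x-y|/h}$, and there are no nonzero resonances.
The imaginary part has rank two, with kernel $(2h\sqrt E)^{-1}\cos(\sqrt E(x-y)/h)$.
On functions $e^{i\sqrt Ex/h}f(x/\ell)$ with $f$ smooth, $\chi R(E)\chi$ acts to leading order as a multiple of the Volterra
operator on $(-\ell,\ell)$, whose norm is $4\ell/\pi$ (compare \cite{GSW}). Hence, uniformly for $E\in I$,
\begin{equation}\label{e:lead}
\|\Im\chi R(E)\chi\|=\frac{\ell(1+o(1))}{2h\sqrt E},\qquad
\|\chi R(E)\chi\|\ge\frac4\pi\cdot\frac{\ell(1-o(1))}{2h\sqrt E}.
\end{equation}
In dimension one we also have $\|\psi R(E)\chi\|^2=\frac{b-a}{h\sqrt E}\|\Im\chi R(E)\chi\|$, by integration by parts.

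\section{A general lower bound}\label{s:gen}

We use the black box framework of \cite{SZ,Sj,NSZ}. Thus $P=P(h)$ is self-adjoint on
$\HH=\HH_{\rm b}\oplus L^2(\RR^n\setminus B(0,R_{\rm b}))$, with domain $\mathcal D$.
Elements of $\mathcal D$ are $H^2$ outside $B(0,R_{\rm b})$, $H^2$ functions vanishing near the closed ball
lie in $\mathcal D$, and $\indic_{B(0,R_{\rm b})}(P+i)^{-1}$ is compact. Outside the ball, $P$ acts as a
uniformly elliptic, formally self-adjoint operator $\sum_{|\alpha|\le2}a_\alpha(x;h)(hD)^\alpha$.
The coefficients are bounded with all derivatives, uniformly in $h$, and they converge locally smoothly as $h\to0$.
We write $p(x,\xi)$ for the limiting symbol. For large $|x|$ the coefficients extend holomorphically to
a region $|\Im x|<\delta_0|\Re x|$, where they tend to those of $-h^2\Delta$ as $|x|\to\infty$, uniformly in $h$.

Let $R(z)$ be the continuation of $(P-z)^{-1}$ from $\Im z>0$ to a fixed sector around $(0,\infty)$.
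Let $\Res(P)$ be the set of its poles, with multiplicities; it includes embedded eigenvalues.

A point $(x,\xi)$ \emph{escapes} forward (backward) if its $H_p$ trajectory stays in $\{|x|>R_{\rm b}\}$ and tends to
infinity as $t\to+\infty$ ($t\to-\infty$). We fix $R_0>R_{\rm b}$ such that
\begin{equation}\label{e:H}
\text{every point of }p^{-1}(I)\cap\{|x|\ge R_0\}\text{ escapes in at least one direction.}
\end{equation}
This says that $B(0,R_0)$ contains the interaction region, as in \cite{DDZ}. It holds for all large $R_0$, and
if it holds at one energy then it holds at nearby ones.

Define $\chi,\psi$ by \eqref{e:cut}, with $\chi=1$ on $\HH_{\rm b}$. Let $v>0$ be a continuous function
such that $|H_p|x||\le v(|x|,p)$ when $a\le|x|\le b$ and $p>0$, and put
\[
\tau(E)=\int_a^b\frac{dr}{v(r,E)},\qquad L_z(E)=\frac{|\Im z|}{|E-z|^2},\qquad G(E)=\Im\big(\chi R(E)\chi\big).
\]
Thus $\tau$ is a lower bound for the classical time needed to cross the annulus. If $p=|\xi|^2$ there, we take $\tau=(b-a)/(2\sqrt E)$.
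The operator $G(E)\ge0$ is compact, and we denote its eigenvalues by $\lambda_1(E)\ge\lambda_2(E)\ge\dots$.
Singular values are denoted by $s_j$.

\begin{thm}\label{t:1}
For every $\epsilon\in(0,1)$ there are $C,h_0>0$ with the following property. Let $h<h_0$, $E\in I\setminus\Res(P)$ and $m\ge1$.
Let $z_1,\dots,z_m$ be any resonances, each repeated at most as often as its multiplicity. Then
\begin{align}
\sum_{j=1}^m\lambda_j(E)&\ge(1-\epsilon)\sum_{j=1}^mL_{z_j}(E)-\frac{Cm}h,\label{e:t1a}\\
\sum_{j=1}^ms_j\big(\psi R(E)\chi\big)^2&\ge\frac{2\tau(E)}h\Big((1-\epsilon)\sum_{j=1}^mL_{z_j}(E)-\frac{Cm}h\Big).\label{e:t1b}
\end{align}
If $R_0$ is large enough, depending only on $P$ and $I$, there is also $c>0$ such that for all such $h,E$ and all $z\in\Res(P)$,
\begin{equation}\label{e:t1c}
\|\chi R(E)\chi\|\ge cL_z(E),\qquad\|\psi R(E)\chi\|^2\ge cL_z(E)/h.
\end{equation}
\end{thm}

\noindent\textbf{Remark.}
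Take $m=1$ and $E=\Re z_0$, with $0<|\Im z_0|\le h/C$. After adjusting $\epsilon$ and $C$ we get
\begin{equation}\label{e:peak}
\|\chi R(E)\chi\|\ge\lambda_1(E)\ge\frac{1-\epsilon}{|\Im z_0|},\qquad
\|\psi R(E)\chi\|\ge(1-\epsilon)\sqrt{\frac{2\tau(E)}{h|\Im z_0|}},
\end{equation}
which contains \cite[Theorem 2]{DDZ}. The bounds hold for $(P-E+i0)^{-1}$ as well (see Lemma \ref{l:flux}), and hence
also with $\chi$ and $\psi$ interchanged.

\smallskip
In the proofs, inner products are linear in the first variable, and constants are uniform in $h$ and $E$.
We use semiclassical defect measures, see \cite[Chapter 5]{Z}. The sequences to which we apply them are locally bounded in $H^2_h$
by elliptic estimates, so no mass is lost at $|\xi|=\infty$, and the measures are supported in the limiting energy surface.

\smallsection{Flux through the annulus}
The first lemma is the flux argument of \cite{DDZ}, with the constant kept.

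\begin{lemm}\label{l:flux}
For $\epsilon>0$, small $h$, $f\in\HH$, and nonresonant $E$ in a fixed compact subset of $(0,\infty)$,
\[
\|\psi(P-E\mp i0)^{-1}\chi f\|^2\ge(1-\epsilon)\frac{2\tau(E)}h\langle G(E)f,f\rangle.
\]
\end{lemm}

\begin{proof}
Otherwise there are sequences $h\to0$, $E\to E_\infty$ and $u=(P-E\mp i0)^{-1}\chi f$ with
$2\tau(E)\langle Gf,f\rangle=h$ and $\|\psi u\|^2\le1-\epsilon$. Let $\mu$ be a defect measure of $u$ over the open annulus.
Take $\zeta\in\CIc((a,b))$ with $0\le\zeta\le1/v(\cdot,E_\infty)$, and put $\beta(x)=\int_{|x|}^\infty\zeta$. Then
\[
\langle[P,\beta]u,u\rangle=2i\Im\langle\beta u,\chi f\rangle=\pm2i\beta(0)\langle Gf,f\rangle .
\]
Dividing by $h$ and passing to the limit,
$\beta(0)/\tau(E_\infty)=\big|\int\zeta(|x|)H_p|x|\,d\mu\big|\le1-\epsilon$.
But $\beta(0)$ can be arbitrarily close to $\tau(E_\infty)$.
\end{proof}

\smallsection{Complex scaling by the angle $h$}
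By Cauchy's estimates, $|x||\nabla a_\alpha|\to0$ at infinity. So if $R_1\ge8$ is large enough, then
\begin{equation}\label{e:convex}
H_p^2|x|^2\ge c>0,\qquad H_p(x\cdot\xi)\ge c\qquad\text{on }p^{-1}(I)\cap\{|x|\ge R_1\}.
\end{equation}
In that region, points with $H_p|x|\le0$ escape backward and points with $H_p|x|\ge0$ escape forward.

Let $\omega$ be a fixed smooth function with values in $[0,1]$, equal to $0$ for $|x|\le1/2$ and to $1$ for $|x|\ge1$. Put
\[
Q=-h^2\Delta+\omega(x/R_1)(P+h^2\Delta)\omega(x/R_1)\quad\text{on }L^2(\RR^n).
\]
If $R_1$ is large, $Q$ is elliptic and self-adjoint, and its symbol satisfies $H_q(x\cdot\xi)\ge c$ on all of $q^{-1}(I)$.
Fix such an $R_1$ and let $R_2=\max(R_0,R_1)$. Fix a smooth radial nondecreasing $\phi$, equal to $0$ for $|x|\le R_2+1$ and to $1$ for $|x|\ge R_2+2$.

Let $F(r)$ be smooth and nondecreasing, equal to $0$ for $r\le R_2+4$ and to $1$ for $r\ge R_2+5$.
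Let $P_\theta$ and $Q_\theta$, $\theta=h$, be the operators obtained by complex scaling along $x\mapsto e^{ihF(|x|)}x$.
We use the following standard facts \cite{SZ,Sj}, valid for $E\in I$ and $|z-E|\le c_0h$ with $c_0$ small.
The operator $P_\theta-z:\mathcal D\to\HH$ is Fredholm of index zero. The eigenvalues of $P_\theta$ in this disc are the resonances, with the
same algebraic multiplicities. The inverse
\[
T(z)=(P_\theta-z)^{-1}
\]
agrees with $R(z)$ between cutoffs supported in $B(0,R_2+3)$. The same statements hold for $Q$.

By Taylor's formula $P_\theta=P-ihP_1$, where $P_1$ is a second order semiclassical differential operator with uniformly bounded
smooth coefficients, supported in $|x|\ge R_2+4$. Its limiting symbol is $H_ps$, where $s=F(|x|)\,x\cdot\xi$. For $|x|\ge R_2+5$,
\begin{equation}\label{e:P1}
P_1=\sum_{|\alpha|\le2}\big(|\alpha|a_\alpha-x\cdot\nabla a_\alpha+\mathcal O(h)\big)(hD)^\alpha .
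\end{equation}
For small $h$ we have $P_\theta^*=P+ihP_1^*$ on $\mathcal D$.

The next lemma is a variant of the defect measure arguments of Burq \cite{B02b} and Nonnenmacher--Zworski \cite{NZ};
compare Bony--Michel \cite{BM}.

\begin{lemm}\label{l:loc}
For every $\delta>0$ there is $\eta\in(0,\min(1,c_0))$ such that, for small $h$, $E\in I$ and $u\in\mathcal D$,
\[
\|(P_\theta-E)u\|\le\eta h\|u\|\quad\Longrightarrow\quad\|(1-\chi)u\|\le\delta\|u\|.
\]
The same holds for $P_\theta^*$. Moreover, for some $c>0$,
\begin{equation}\label{e:Q}
\|(Q_\theta-z)^{-1}\|_{H_h^{k-2}\to H_h^{k}}\le C/h,\qquad|z-E|\le2ch,\quad k=0,1,2.
\end{equation}
\end{lemm}

\begin{proof}
Consider sequences $h\to0$, $E\to E_\infty$ and $u$ with $\|u\|=1$ and $(P_\theta-E)u=o(h)$.
We must show that $(1-\chi)u\to0$. Let $\mu$ be a defect measure of $u$ over $\{|x|>R_{\rm b}\}$. Its mass is at most $1$.

\emph{Step 1.} Let $A$ quantize a test function $\varphi$. From $\langle(P_\theta^*A-AP_\theta)u,u\rangle=o(h)$ we get
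$\int(H_p\varphi-2\varphi H_ps)\,d\mu=0$. So $e^{2s}\mu$ is invariant under the flow.
By \eqref{e:convex}, a backward escaping point has a neighbourhood $U$ in the energy surface such that
$s\to-\infty$ uniformly on $e^{-tH_p}U$ as $t\to\infty$. Then
\[
\int_Ue^{2s}d\mu=\int_{e^{-tH_p}U}e^{2s}d\mu\longrightarrow0 .
\]
Thus $\mu$ vanishes near backward escaping points.

\emph{Step 2.} We have $\langle[P,1-\phi]u,u\rangle=2i\Im\langle(1-\phi)u,(P_\theta-E)u\rangle=o(h)$, so $\int H_p\phi\,d\mu=0$.
By Step 1, $H_p|x|>0$ on the support of $\mu$ over $|x|\ge R_1$. Hence $\mu$ vanishes near some sphere $|x|=r>R_1$, on which $\partial_r\phi>0$.
By \eqref{e:convex}, the trajectory of a point which escapes forward but not backward meets this sphere.
Invariance and \eqref{e:H} now show that $\mu=0$ over $|x|\ge R_0$. So $u\to0$ in $L^2(R_0\le|x|\le R)$ for every $R$.

\emph{Step 3.} Let $w=\omega(x/R)u$ with $R$ large. By Step 2 and elliptic estimates, $(P_\theta-E)w=o(h)$ and
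$\|w\|_{H_h^2}\le C\|w\|+o(1)$, with $C$ independent of $R$. By \eqref{e:P1}, the coefficients of $P_1-2P$ are arbitrarily small on the
support of $w$ if $R$ is large and $h$ is small. Since $(P-E)w=\mathcal O(h)$,
\[
o(1)=-h^{-1}\Im\langle(P_\theta-E)w,w\rangle=\Re\langle P_1w,w\rangle\ge E\|w\|^2-o(1).
\]
Thus $w\to0$, which proves the claim. For $P_\theta^*$, reverse the direction of time.

For $Q$ every point escapes backward, so Steps 1 and 3 show that no such sequence exists. This gives
$\|(Q_\theta-E)^{-1}\|\le C/h$. A Neumann series, elliptic estimates, duality and interpolation give \eqref{e:Q}.
\end{proof}

We record two consequences. If $|z-E|\le\eta h/2$ and $z\notin\Res(P)$, then
\begin{equation}\label{e:off}
\|(1-\chi)T(z)\|,\ \|T(z)(1-\chi)\|\le\max\Big(\delta\|T(z)\|,\frac2{\eta h}\Big).
\end{equation}
For $\delta\le1/4$ it follows that
\begin{equation}\label{e:comp}
\|T(z)\|\le2\|\chi R(z)\chi\|+\frac8{\eta h}.
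\end{equation}
Next, write $T=T(E)$. Let $\Pi$ and $\Pi'$ be the spectral projections of $TT^*$ and $T^*T$ for the interval $((\eta h)^{-2},\infty)$.
On the range of $\Pi$ we have $\|(P_\theta-E)u\|\le\eta h\|u\|$, and likewise for $\Pi'$ and $P_\theta^*$. Hence
\begin{equation}\label{e:Pi}
\|(1-\chi)\Pi\|,\ \|\Pi'(1-\chi)\|\le\delta,\qquad
\|(1-\Pi)T\|,\ \|T(1-\Pi')\|\le\frac1{\eta h}.
\end{equation}

\smallsection{The imaginary part of the scaled resolvent}
We have no a priori bound on $\|T\|$ in terms of $\|G\|$. So even errors of size $\mathcal O(h^\infty)\|T\|$ in $\Im T$ must be avoided.
We do this by changing the inner product, in the spirit of the Kalman--Yakubovich--Popov lemma of control theory.

\begin{prop}\label{p:key}
For every $\epsilon\in(0,1)$ there is $C$ such that, for small $h$ and $E\in I\setminus\Res(P)$, there are operators $W,J$ on $\HH$ with
$\|W-1\|,\|J-1\|\le\epsilon$ and
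\begin{equation}\label{e:key}
(1-\epsilon)J^*G(E)J-\frac Ch\le\Im\big(WT(E)W^{-1}\big)\le(1+\epsilon)J^*G(E)J+\frac Ch.
\end{equation}
\end{prop}

\begin{proof}
Put $S=(Q_\theta-E)^{-1}$ and $\Lambda=[P,\phi]=[Q,\phi]$. Then $\Lambda=-\Lambda^*$ is $\mathcal O(h)$ as a map $H_h^1\to L^2$ and $L^2\to H_h^{-1}$.
Define operators on $\HH$ by
\[
X=\Lambda^*S\phi,\qquad Y(t)=\Lambda^*(Q_\theta-E-t)^{-1}\Lambda .
\]
They are unchanged by multiplication by $1-\chi$ on either side. By \eqref{e:Q}, $X=\mathcal O(1)$, and $Y(t)=\mathcal O(h)$ is holomorphic for $|t|\le2ch$.
For $\Im t>0$ we may replace $Q_\theta$ by $Q$ in $Y(t)$. Hence $\Im Y(t)\ge0$ for real $t$.

\emph{Step 1: a factorization.} Put $D_0=\Im Y(0)=\mathcal O(h)$ and $D_1=\Im Y'(0)=\mathcal O(1)$. If $C$ is large and $D_2=Ch^{-1}(1-\chi)$, then
\[
D_0+tD_1+t^2D_2\ge0\qquad\text{for all }t\in\RR.
\]
For $|t|\le ch$ this follows from Taylor's formula and Cauchy's estimates. For $|t|\ge ch$ the last term dominates $tD_1$.

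We use Rosenblum's operator Fej\'er--Riesz theorem \cite{R}. It states that a trigonometric polynomial of degree $d$ in $\vartheta$, whose values are nonnegative
bounded operators on a Hilbert space, equals $\mathcal A(e^{i\vartheta})^*\mathcal A(e^{i\vartheta})$ for an operator polynomial $\mathcal A$ of degree at most $d$.
Apply it on $(1-\chi)\HH$, with $d=1$, after substituting $t=\tan(\vartheta/2)$ and multiplying by $\cos^2(\vartheta/2)$.
Writing $e^{-i\vartheta/2}\mathcal A(e^{i\vartheta})=A_0\cos(\vartheta/2)+A_1\sin(\vartheta/2)$, we obtain
\[
D_0=A_0^*A_0,\qquad D_1=A_0^*A_1+A_1^*A_0,\qquad D_2=A_1^*A_1.
\]
In particular $A_0=\mathcal O(h^{1/2})$ and $A_1=\mathcal O(h^{-1/2})$. We extend both by zero to $\HH$.

\emph{Step 2: an identity.} Let $f\in\HH$ and $u=Tf$. Since $P_\theta=P$ on the support of $1-\phi^2$, and $[P,\phi^2]=\Lambda\phi+\phi\Lambda$,
\begin{equation}\label{e:green}
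\Im\langle(1-\phi^2)u,f\rangle=\Im\langle\phi u,\Lambda u\rangle .
\end{equation}
Since $P_\theta=Q_\theta$ on the support of $\phi$,
\begin{equation}\label{e:ext}
\phi u=S\Lambda u+S\phi f.
\end{equation}
So the right side of \eqref{e:green} equals $\|A_0u\|^2+\Im\langle Xf,u\rangle$. That is,
\begin{equation}\label{e:id}
\Im\langle(1-\phi^2+X^*)u,f\rangle=\|A_0u\|^2 .
\end{equation}
If $f=\chi f$, the left side is $\Im\langle u,f\rangle$. Therefore
\begin{equation}\label{e:AG}
\|A_0T\chi f\|^2=\langle Gf,f\rangle\qquad\text{for all }f\in\HH.
\end{equation}

\emph{Step 3: a new inner product.} Put
\[
N_1=1-\phi^2+X^*+X-Y'(0)+2iA_1^*A_0 .
\]
This is self-adjoint, because $\Im(2iA_1^*A_0)=D_1=\Im Y'(0)$.
We have $Y'(0)=\Lambda^*S^2\Lambda$, so \eqref{e:ext} gives $(X-Y'(0))u=\Lambda^*S^2\phi f=\mathcal O(h^{-1})\|f\|$. With \eqref{e:id} this yields
\begin{equation}\label{e:N1}
\begin{split}
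\Im\langle N_1Tf,f\rangle&=\|A_0u\|^2+2\Re\langle A_0u,A_1f\rangle+\mathcal O(h^{-1})\|f\|^2\\
&=\|A_0Tf+A_1f\|^2+\mathcal O(h^{-1})\|f\|^2 .
\end{split}
\end{equation}
Also $N_1-1=(1-\chi)(N_1-1)(1-\chi)$ and $\|N_1-1\|\le C_1$. Now choose $\delta$ small in terms of $\epsilon$ and $C_1$, take $\Pi,\Pi'$ as in \eqref{e:Pi}, and put
\[
N=N_1-(1-\Pi)(N_1-1)(1-\Pi).
\]
Then $N-1=\Pi(N_1-1)+(1-\Pi)(N_1-1)\Pi$ has norm at most $2C_1\delta$. Moreover $(N-N_1)T=\mathcal O(h^{-1})$, so \eqref{e:N1} holds with $N$ in place of $N_1$.

\emph{Step 4.} Let $J_0=(1-\Pi'(1-\chi))^{-1}=1+\mathcal O(\delta)$. By \eqref{e:Pi},
\[
TJ_0^{-1}=T\chi+T(1-\Pi')(1-\chi)=T\chi+\mathcal O(h^{-1}).
\]
Hence $A_0T+A_1=A_0T\chi J_0+\mathcal O(h^{-1/2})$, and \eqref{e:AG} gives
\[
\big|\Im\langle NTf,f\rangle-\langle GJ_0f,J_0f\rangle\big|\le\epsilon\langle GJ_0f,J_0f\rangle+Ch^{-1}\|f\|^2.
\]
Take $W=N^{1/2}$ and $J=J_0W^{-1}$, and replace $f$ by $W^{-1}f$.
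\end{proof}

The last lemma is needed only for \eqref{e:t1c}.

\begin{lemm}\label{l:base}
If $R_0\ge R_1+2$, then $\lambda_1(E)\ge c/h$ for small $h$ and $E\in I\setminus\Res(P)$.
\end{lemm}

\begin{proof}
Write $x=(x_1,x')$. Take real $\beta_1\in\CIc((-1,3))$ equal to $1$ on $[0,2]$, and real $\beta_2\in\CIc(\{|x'|<1\})$ of unit $L^2$ norm ($\beta_2=1$ if $n=1$).
Put $w_0=\beta_1(x_1)\beta_2(x')e^{i\sqrt Ex_1/h}$. Since $Q=-h^2\Delta$ on $B(0,4)$,
\[
(Q_\theta-E)w_0=h(g_-+g_+)+\mathcal O(h^2),\qquad
g_\pm=-2i\sqrt E\,\indic_{\{\pm(x_1-1)>0\}}\beta_1'\beta_2e^{i\sqrt Ex_1/h}.
\]
Here $g_-$ is microlocalized in $\{x\cdot\xi\le0\}$ and $g_+$ in $\{x\cdot\xi\ge2\sqrt E\}$.

The function $w=hSg_-$ is bounded in $H_h^2$, and $(Q_\theta-E)(w-w_0)=-hg_++\mathcal O(h^2)$.
The part of the energy surface where $x\cdot\xi<\sqrt E$ is invariant under the backward flow of $H_q$.
By Step 1 of Lemma \ref{l:loc}, every defect measure of $w-w_0$ vanishes there. Hence
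$\langle w,g_-\rangle=\langle w_0,g_-\rangle+o(1)=i\sqrt E+o(1)$.

Let $\phi_1$ be smooth, equal to $0$ near $\{|x|\le R_1\}$ and to $1$ for $|x|\ge R_1+1$. Then
$f=(P_\theta-E)\phi_1w=[Q,\phi_1]w$ satisfies $f=\chi f$ and $\|f\|\le Ch$. Applying \eqref{e:green} for $P$ and then for $Q$,
\[
\langle Gf,f\rangle=\Im\langle\phi w,\Lambda w\rangle=h\Im\langle w,g_-\rangle=h(\sqrt E+o(1)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
A resonance with $|z_j-E|>c_0h$ has $L_{z_j}(E)\le1/(c_0h)$ and can be discarded. For the remaining ones, $1/(z_j-E)$ is an eigenvalue of
$WTW^{-1}$ with the multiplicity of $z_j$. Choose an invariant subspace on which these are exactly the eigenvalues, and an orthonormal basis $e_j$ in which
the restriction is triangular. Then
\[
\Im\langle WTW^{-1}e_j,e_j\rangle=\Im\frac1{z_j-E}=L_{z_j}(E).
\]
By \eqref{e:key} and Ky Fan's maximum principle,
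\[
\sum_jL_{z_j}(E)\le(1+\epsilon)\sum_j\langle J^*GJe_j,e_j\rangle+\frac{Cm}h
\le(1+\epsilon)^3\sum_{j=1}^m\lambda_j(E)+\frac{Cm}h .
\]
After renaming $\epsilon$, this is \eqref{e:t1a}. Lemma \ref{l:flux} and the min-max principle give
$s_j(\psi R\chi)^2\ge(1-\epsilon)2\tau\lambda_j/h$, and hence \eqref{e:t1b}.
Finally, \eqref{e:t1a} and Lemma \ref{l:base} give $L_z\le C\lambda_1$, which implies \eqref{e:t1c}.
\end{proof}

\section{A converse}\label{s:con}

Let $P^\sharp$ be a reference operator as in \cite{SZ,Sj}: it is self-adjoint with discrete spectrum, lives on a large torus containing the black box,
and agrees with $P$ on $B(0,R_0+1)$. Let $\mathcal N(E)$ be the number of its eigenvalues in $[E-h,E+h]$.
We make the usual assumption that $P^\sharp$ has $\mathcal O((r/h^2)^{n^\sharp/2})$ eigenvalues in $[-r,r]$, $r\ge1$, for some $n^\sharp\ge n$.
Then $\mathcal N(E)$ and the number of resonances near $I$ are $\mathcal O(h^{-n^\sharp})$, see \cite{Sj}.

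\begin{thm}\label{t:2}
For every $\epsilon>0$ there is $C$ such that, for small $h$, $E\in I\setminus\Res(P)$ and $m\ge1$,
\[
\sum_{j=1}^m\lambda_j(E)\le(1+\epsilon)\sum_{z\in\Res(P),\ |z-E|\le h}L_z(E)+\frac{C(m+\mathcal N(E))}h .
\]
\end{thm}

\begin{proof}
Take $\delta,\eta$ small and $\Pi$ as in \eqref{e:Pi}. Let $\zeta\in\CIc(B(0,R_0+1))$ equal $1$ near $\{|x|\le R_0\}$.
For $u$ in the range of $\Pi$, elliptic estimates give
\[
\|(P^\sharp-E)\zeta u\|\le C(\eta+\delta)h\|u\|\le h\|\zeta u\|.
\]
Hence $\Pi$ has rank at most $\mathcal N=\mathcal N(E)$. Split $T=T_0+T_1$, where $T_1=\Pi T$ and $\|T_0\|\le1/(\eta h)$. For $|t|\le\eta h/2$ put
\[
\Phi(t)=(1-tT)(1-tT_0)^{-1}=1-tT_1(1-tT_0)^{-1},\qquad d(t)=\det\Phi(t).
\]
The zeros of $d$ are the points $z-E$, $z\in\Res(P)$, with multiplicity. Also $d(0)=1$ and $d'(0)=-\tr T_1$.

Let $r=\eta h/4$ and $t_0=ir/4$. By \eqref{e:comp} and $\|R(z)\|\le1/\Im z$, we have $T(E+t_0)=\mathcal O(1/h)$. So
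\[
\Phi(t_0)^{-1}\Phi(t)=(1-t_0T_0)\big(1+(t_0-t)T(E+t_0)\big)(1-tT_0)^{-1}
\]
is uniformly bounded. It differs from the identity by an operator of rank at most $\mathcal N$. Thus
$|d(t)/d(t_0)|<e^{C(\mathcal N+1)}$ for $|t-t_0|\le r$.

Landau's lemma \cite[\S3.9, Lemma $\alpha$]{T} states that, under such a bound, for $|t-t_0|\le r/4$,
\[
\frac{d'(t)}{d(t)}=\sum_j\frac1{t-t_j}+\mathcal O\Big(\frac{\mathcal N+1}r\Big),
\]
where $t_j$ are the zeros with $|t_j-t_0|\le r/2$. Taking imaginary parts at $t=0$ gives
\[
\Im\tr T_1\le\sum_{|z-E|\le h}L_z(E)+C(\mathcal N+1)/h .
\]
The operator $Z=\Im(WT_1W^{-1})$ has rank at most $2\mathcal N$ and trace $\Im\tr T_1$. By \eqref{e:key},
$Z\ge(1-\epsilon)J^*GJ-C/h\ge-C/h$. So its positive part satisfies $\tr Z_+\le\Im\tr T_1+2C\mathcal N/h$, and
\[
(1-\epsilon)^3\sum_{j=1}^m\lambda_j(E)\le\tr Z_++Cm/h .
\]
Renaming $\epsilon$ finishes the proof.
\end{proof}

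\noindent\textbf{Remarks.}
1. Suppose that $z_0$ is simple, $h^N$ separated from other resonances, and $0<|\Im z_0|=\mathcal O(h^\infty)$, as in \cite{DDZ}.
Then the other resonances contribute only $\mathcal O(h^{-N-n^\sharp})$ at $E=\Re z_0$. Theorems \ref{t:1} and \ref{t:2} give
\begin{equation}\label{e:asym}
\lambda_1(\Re z_0)=\frac{1+o(1)}{|\Im z_0|}.
\end{equation}

\noindent
2. The remainder $\mathcal N(E)/h$ cannot be improved in general. In the example \eqref{e:lead} there are no resonances near $I$,
while $\mathcal N(E)$ and $h\lambda_1(E)$ are both comparable to $\ell$.

\section{A square root law}\label{s:sq}

We now start from a large value of the resolvent instead of a resonance.

\begin{thm}\label{t:3}
For every $\epsilon\in(0,1)$ there is $C$ such that the following holds for small $h$.
Suppose that $E\in I$, that $M=\|\chi R(E)\chi\|\ge C/h$, and that the interval $I_E=\{E'\in\RR:|E'-E|\le(1+\epsilon)/M\}$ contains no resonance. Then
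\begin{equation}\label{e:t3}
\int_{I_E}\lambda_1(E')\,dE'\ge\frac\pi2-\epsilon ,
\end{equation}
and there is $E'\in I_E$ with
\begin{equation}\label{e:t3b}
\|\psi R(E')\chi\|^2\ge\Big(\frac\pi4-2\epsilon\Big)\frac{2\tau(E)}h\,M .
\end{equation}
\end{thm}

The hypothesis on $I_E$ only excludes embedded eigenvalues. By \eqref{e:lead}, the constants $\pi/2$ and $\pi/4$ are optimal.
The proof rests on the following lemma, in which $\Theta$ is the characteristic function of Liv\v sic \cite{L}.

\begin{lemm}\label{l:pi}
Let $K$ be a compact operator with $\Im K\ge0$ and $\|K\|=1/\sigma$. If $1-tK$ is invertible for $-\sigma\le t\le\sigma$, then
\[
\int_{-\sigma}^\sigma\big\|\Im\big(K(1-tK)^{-1}\big)\big\|\,dt\ge\frac\pi2 .
\]
\end{lemm}

\begin{proof}
Put $\Gamma=\Im K$, $U_t=(1-tK)^{-1}$ and $\Theta(t)=1+2it\Gamma^{1/2}U_t\Gamma^{1/2}$. We have
\[
\Im(KU_t)=U_t^*\Gamma U_t=U_t\Gamma U_t^*,\qquad U_t-U_t^*=2itU_t^*\Gamma U_t .
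\]
The second identity shows that $\Theta(t)$ is an isometry. Since $\Theta'(t)=2i\Gamma^{1/2}U_t^2\Gamma^{1/2}$, the first gives
$\|\Theta'(t)\|\le2\|\Im(KU_t)\|$.

Choose unit vectors $e,e'$ with $\sigma Ke'=e$ and $\sigma K^*e=e'$. Then
\begin{equation}\label{e:anti}
(1\mp\sigma K^*)e=\mp(1\mp\sigma K)e' .
\end{equation}
Since $\Theta(t)\Gamma^{1/2}=\Gamma^{1/2}U_t(1-tK^*)$, we get $\Theta(\pm\sigma)\Gamma^{1/2}e=\mp\Gamma^{1/2}e'$.
Moreover $\Gamma^{1/2}e\ne0$, since otherwise $K^*e=Ke$ and \eqref{e:anti} would give both $e=e'$ and $e=-e'$.
So $t\mapsto\Theta(t)\Gamma^{1/2}e$ joins antipodal points of a sphere of positive radius, and $\int_{-\sigma}^\sigma\|\Theta'\|\,dt\ge\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Put $\alpha=\epsilon^3/32$ and $\kappa=\alpha/M$. Choose $\delta$ much smaller than $\alpha^2$, take $\eta$ from Lemma \ref{l:loc}, and then take $C$ large.
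For real $|t|\le2/M$ put $z_t=E+t+i\kappa$ and $K_t=\chi R(z_t)\chi$. Since $\|K_t\|\le1/\kappa$, the estimates \eqref{e:comp} and \eqref{e:off} give
\[
\|T(z_t)\|\le3/\kappa,\qquad\|(1-\chi)T(z_t)\|,\ \|T(z_t)(1-\chi)\|\le3\delta/\kappa .
\]
The function $z\mapsto1/\|T(z)\|$ is $1$-Lipschitz, and $\|T(E)\|\ge M$. Hence
$\|K_0\|\ge M/(1+\alpha)-6\delta/\kappa$, and so $\sigma:=1/\|K_0\|\le(1+2\alpha)/M$.

By the resolvent identity,
\[
K_t(1-tK_0)=K_0+t\mathcal E_t,\qquad\mathcal E_t=\chi T(z_t)(1-\chi)T(z_0)\chi,\qquad\|\mathcal E_t\|\le9\delta^2/\kappa^2 .
\]
Thus $(1+tK_t)(1-tK_0)=1+t^2\mathcal E_t$, where $\|t^2\mathcal E_t\|\le1/2$. As $K_0$ is compact, $1-tK_0$ is invertible, and its inverse has norm at most $6/\alpha$. Therefore
\[
\|K_t-K_0(1-tK_0)^{-1}\|\le108\,\delta^2\alpha^{-3}M .
\]
Lemma \ref{l:pi} now gives $\int_{-\sigma}^\sigma\|\Im K_t\|\,dt\ge\pi/2-\epsilon/2$.

For $|t|\le\sigma$, the point $E+t$ is at distance at least $\epsilon/(2M)$ from $\RR\setminus I_E$. By the spectral theorem and Stone's formula,
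\[
\|\Im K_t\|\le\frac1\pi\int_{I_E}\frac{\kappa\,\lambda_1(E')}{(E'-E-t)^2+\kappa^2}\,dE'+\frac{4\alpha M}{\epsilon^2}.
\]
Integrating in $t$ gives \eqref{e:t3}, since $16\alpha/\epsilon^2=\epsilon/2$. Hence $\lambda_1(E')\ge(\pi/2-\epsilon)M/(2+2\epsilon)$ for some $E'\in I_E$.
Lemma \ref{l:flux}, with a sufficiently small parameter, and the continuity of $\tau$ give \eqref{e:t3b}.
\end{proof}

\section{Compactly supported examples}\label{s:ex}

We finally show that Lemma \ref{l:flux} can be reversed for distant annuli. Assume that $P=-h^2\Delta$ on $\{|x|\ge R_0\}$, so that
\eqref{e:H} holds, and that
\begin{equation}\label{e:burq}
\|\indic_{B(0,R_0+1)}R(E)\chi\|\le e^{C_0/h},\qquad E\in I .
\end{equation}
By \cite{B98,B02}, this holds for smooth compactly supported metric and potential perturbations, also outside a
smooth Dirichlet obstacle with connected complement.

\begin{thm}\label{t:4}
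For every $\epsilon\in(0,1)$ there is $a_0$ such that, for $a_0\le a<b$, small $h$ and $E\in I\setminus\Res(P)$,
\[
(1-\epsilon)\frac{b-a}{h\sqrt E}\lambda_1(E)\le\|\psi R(E)\chi\|^2\le(1+\epsilon)\frac{b-a}{h\sqrt E}\lambda_1(E)+e^{-1/h}.
\]
In particular \eqref{e:i2} holds.
\end{thm}

\begin{proof}
The lower bound is Lemma \ref{l:flux}. The upper bound was noted in \S\ref{s:1d} for $n=1$. For $n\ge2$ we separate variables, as in \cite{B98}.
Let $u=R(E)\chi f$ with $\|f\|=1$, and put $k=\sqrt E/h$. For $r\ge R_0$, the coefficients of $r^{(n-1)/2}u$ in an orthonormal basis of spherical harmonics are
\[
y_j(r)=c_j(\pi kr/2)^{1/2}H^{(1)}_{\nu_j}(kr),\qquad\nu_j\ge0,
\]
and Green's formula gives $\langle Gf,f\rangle=h\sqrt E\sum|c_j|^2$.
By \cite[\S13.74]{W}, $|y_j|\le|c_j|$ if $\nu_j\le1/2$. If $\nu_j>1/2$, then $|y_j|$ is decreasing, and
$|y_j(r)|^2\le(1-\nu_j^2/(kr)^2)^{-1/2}|c_j|^2$ for $kr>\nu_j$.

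Choose $\delta\in(0,1)$ with $(1-\delta^2)^{-1/2}\le1+\epsilon$. The modes with $\nu_j\le\delta ka$ contribute at most $(1+\epsilon)(b-a)\sum|c_j|^2$ to $\|\psi u\|^2$.
For the other nonzero modes and $R_0\le r\le r_1:=\delta a/2$, the radial equation gives
\[
|y_j|''\ge\big((\nu_j^2-\tfrac14)r^{-2}-k^2\big)|y_j|\ge k^2|y_j| .
\]
As $|y_j|$ decreases, $|y_j(r)|\ge|y_j(r_1)|\cosh k(r_1-r)$ there, and $|y_j|\le|y_j(r_1)|$ on $[a,b]$. By \eqref{e:burq}, these modes contribute at most
$4(b-a)e^{-2k(r_1-R_0-1)}e^{2C_0/h}$. This is less than $e^{-1/h}$ if $a$ is large and $h$ is small.

Now \eqref{e:i2} follows from Theorems \ref{t:1} and \ref{t:2} with $m=1$, and the polynomial bounds on $\mathcal N(E)$ and on the number of resonances.
\end{proof}

\noindent\textbf{Remarks.}
1. By \cite[Theorem 3]{DDZ}, in every dimension there are $V\in\CIc$ with simple resonances $z_0$ that are $h/C$ separated from the others and satisfy $|\Im z_0|\le e^{-c/h}$.
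For these, \eqref{e:asym} and Theorem \ref{t:4} show that the leading constants in \eqref{e:i1}, \eqref{e:t1a} and \eqref{e:t1b} cannot be increased.

\noindent
2. In the same example take $E=\Re z_0+|\Im z_0|^{1/2}$. Then $\|\psi R(E)\chi\|$ is polynomially bounded for $a$ large, by \eqref{e:i2}.
But $\|\chi R(E)\chi\|$ is exponentially large, by \eqref{e:comp} and $\|T(E)\|\ge1/|E-z_0|$. So the change of energy in Theorem \ref{t:3} is necessary.
Since $\lambda_1\le\|\chi R\chi\|$, Theorems \ref{t:3} and \ref{t:4} show that, up to this change, one distant cutoff exactly halves the exponential rate of growth.

\noindent
3. Theorem \ref{t:3} needs no global symmetry, unlike the metric example of \cite[Theorem 4]{DDZ}.
Let $g$ be any metric on $\RR^n$, $n\ge2$, which is Euclidean outside a compact subset of $B(0,R_0)$ and contains an isometric copy of a neighbourhood of a great circle in the unit sphere $\mathbb S^n$.
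Cutting off the spherical harmonic $(x_1+ix_2)^k$ gives a compactly supported quasimode with exponentially small error.
So $\|\chi R(1)\chi\|\ge e^{ck}$ for $P=-h^2\Delta_g$ and $h^{-2}=k(k+n-1)$. Hence for any $R_0\le a<b$ there are $\mathsf E_k=k(k+n-1)+\mathcal O(e^{-c'k})$ with
\[
\|\psi(-\Delta_g-\mathsf E_k\pm i0)^{-1}\chi\|\ge e^{c'k}\qquad\text{for large }k.
\]

\begin{thebibliography}{BFRZ}

\bibitem[BFRZ]{BFRZ} J.-F. Bony, S. Fujii\'e, T. Ramond and M. Zerzeri, \emph{Resonances for homoclinic trapped sets}, Ast\'erisque \textbf{405} (2018).

\bibitem[BM]{BM} J.-F. Bony and L. Michel, \emph{Microlocalization of resonant states and estimates of the residue of the scattering amplitude}, Comm. Math. Phys. \textbf{246} (2004), 375--402.

\bibitem[BP]{BP} V. Bruneau and V. Petkov, \emph{Meromorphic continuation of the spectral shift function}, Duke Math. J. \textbf{116} (2003), 389--430.

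\bibitem[B1]{B98} N. Burq, \emph{D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel}, Acta Math. \textbf{180} (1998), 1--29.

\bibitem[B2]{B02} N. Burq, \emph{Lower bounds for shape resonances widths of long range Schr\"odinger operators}, Amer. J. Math. \textbf{124} (2002), 677--735.

\bibitem[B3]{B02b} N. Burq, \emph{Semi-classical estimates for the resolvent in nontrapping geometries}, Int. Math. Res. Not. (2002), no. 5, 221--241.

\bibitem[CV]{CV} F. Cardoso and G. Vodev, \emph{Uniform estimates of the resolvent of the Laplace--Beltrami operator on infinite volume Riemannian manifolds. II}, Ann. Henri Poincar\'e \textbf{3} (2002), 673--691.

\bibitem[D]{D} K. Datchev, \emph{Quantitative limiting absorption principle in the semiclassical limit}, Geom. Funct. Anal. \textbf{24} (2014), 740--747.

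\bibitem[DDZ]{DDZ} K. Datchev, S. Dyatlov and M. Zworski, \emph{Resonances and lower resolvent bounds}, J. Spectr. Theory \textbf{5} (2015), 599--615; numbering as in arXiv:1402.0604.

\bibitem[DJ]{DJ} K. Datchev and L. Jin, \emph{Exponential lower resolvent bounds far away from trapped sets}, J. Spectr. Theory \textbf{10} (2020), 617--649.

\bibitem[DV]{DV} K. Datchev and A. Vasy, \emph{Semiclassical resolvent estimates at trapped sets}, Ann. Inst. Fourier \textbf{62} (2012), 2379--2384.

\bibitem[GSW]{GSW} J. Galkowski, E. A. Spence and J. Wunsch, \emph{Optimal constants in nontrapping resolvent estimates and applications in numerical analysis}, Pure Appl. Anal. \textbf{2} (2020), 157--202.

\bibitem[GM]{GM} C. G\'erard and A. Martinez, \emph{Semiclassical asymptotics for the spectral function of long-range Schr\"odinger operators}, J. Funct. Anal. \textbf{84} (1989), 226--254.

\bibitem[LP]{LP} P. D. Lax and R. S. Phillips, \emph{Scattering theory}, Academic Press, 1967.

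\bibitem[L]{L} M. S. Liv\v sic, \emph{On the spectral decomposition of linear non-self-adjoint operators}, Mat. Sb. \textbf{34} (1954), 145--199.

\bibitem[NSZ]{NSZ} S. Nakamura, P. Stefanov and M. Zworski, \emph{Resonance expansions of propagators in the presence of potential barriers}, J. Funct. Anal. \textbf{205} (2003), 180--205.

\bibitem[NZ]{NZ} S. Nonnenmacher and M. Zworski, \emph{Quantum decay rates in chaotic scattering}, Acta Math. \textbf{203} (2009), 149--233.

\bibitem[PZ]{PZ} V. Petkov and M. Zworski, \emph{Semi-classical estimates on the scattering determinant}, Ann. Henri Poincar\'e \textbf{2} (2001), 675--711.

\bibitem[R]{R} M. Rosenblum, \emph{Vectorial Toeplitz operators and the Fej\'er--Riesz theorem}, J. Math. Anal. Appl. \textbf{23} (1968), 139--147.

\bibitem[Sj]{Sj} J. Sj\"ostrand, \emph{A trace formula and review of some estimates for resonances}, in Microlocal analysis and spectral theory (Lucca, 1996), Kluwer, 1997, 377--437.

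\bibitem[SZ]{SZ} J. Sj\"ostrand and M. Zworski, \emph{Complex scaling and the distribution of scattering poles}, J. Amer. Math. Soc. \textbf{4} (1991), 729--769.

\bibitem[T]{T} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford University Press, 1986.

\bibitem[V]{V} G. Vodev, \emph{Semi-classical resolvent estimates and regions free of resonances}, Math. Nachr. \textbf{287} (2014), 825--835.

\bibitem[W]{W} G. N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem[Z]{Z} M. Zworski, \emph{Semiclassical analysis}, Graduate Studies in Mathematics \textbf{138}, AMS, 2012.

\end{thebibliography}

\end{document}
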